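\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\large\bf Spectrum and Total Number of Particles Produced\\
by the Spin-Down of a Cosmic String}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Scalar particle production by a cosmic string of radius $R_0$ that loses its angular momentum in a time $t_0$ is calculated without the sudden approximation. The number and energy produced per unit length are proved to be finite for every $t_0$. For $t_0\gg R_0$ the spectrum is found in closed form, with an error bound, for any deficit angle, mass and smooth spin history. The number of massless quanta is then proportional to the time integral of the squared second derivative of the spin. The particles carry no net angular momentum.
\end{abstract}

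\noindent Pacs numbers: 04.62.+v, 11.27.+d, 98.80.Cq

\bigskip

Symmetry breaking in grand unified theories can leave behind cosmic strings \cite{Kibble}. Space outside a straight string is a cone \cite{Vilenkin}, and if the string spins, a turn around it also shifts the time coordinate \cite{Deser}. These geometries are stationary, but a change from one to another creates particles. The works closest to our subject are Ref.~\cite{Parker}, where a string forms suddenly, Ref.~\cite{HPV}, where its formation is treated perturbatively, and Refs.~\cite{DDS1,DDS2}, where De Lorenci, De Paola and Svaiter introduce a string that loses its spin gradually.

In Refs.~\cite{DDS1,DDS2} the Bogoliubov coefficients are obtained by overlapping the two sets of stationary modes on one time slice. Those modes do not solve the field equation while the spin changes, so this is in effect a sudden approximation. The result does not contain the duration of the process, and Ref.~\cite{DDS2} reports that it diverges at high energy.

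Our purpose is to calculate the production from the true evolution. We derive an exact identity for the Bogoliubov transformation, use it to prove that the divergence is absent, and obtain the spectrum and the totals, Eqs.~(\ref{main}) and (\ref{larmor}). The gravitational field is not assumed to be weak near the string. Units are such that $\hbar=c=1$.

The line element is that of Ref.~\cite{DDS1},
\begin{equation}
\dd s^2=\{\dd t+\zeta(t)\,\dd\varphi\}^2-\dd r^2-b^2r^2\dd\varphi^2-\dd z^2,
\qquad \zeta(t)=4GJ\,f(t/t_0),
\label{metric}
\end{equation}
with conical parameter $0<b\le1$ and $J>0$. The spin per unit length is ${\cal J}(t)=Jf(t/t_0)$. We allow any smooth real profile with $|f|\le1$, $f(+\infty)=0$ and $f'$ in the Schwartz class. The choice of Ref.~\cite{DDS1} is $f(x)=(1-\tanh x)/2$. As in that work, closed timelike curves are excluded by a Dirichlet condition at $r=R_0$, where
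\begin{equation}
4GJ\le\theta\,bR_0,\qquad \theta<1.
\label{theta}
\end{equation}
A second Dirichlet wall at $r=R$ is allowed, but our main interest is $R=\infty$.

In the homogeneous model of Bernard and Duncan \cite{Duncan} a hyperbolic tangent profile can be solved mode by mode. Here $t$ and $r$ do not separate, and all radial modes mix. Weak-field theory \cite{ZS} is not justified in advance either, since $\zeta/br$ can be of order one at the wall. Finiteness theorems are known for perturbations of compact support \cite{Wald} and for massive fields in asymptotically flat spacetimes \cite{Molodyk}, whereas our problem has a boundary, a conical infinity and possibly no mass. We use two standard ideas. One is to describe the vacua by projections (see, e.g., Ref.~\cite{GW}). The other, from microlocal analysis, is to commute a frequency cutoff through the wave operator.

Take a minimally coupled Hermitian scalar field of mass $M\ge0$, and consider its component $u(t,r)e^{im\varphi+ikz}$. Until the final formulas we set $t_0=1$ and write
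\begin{equation}
\epsilon=\frac{R_0}{t_0},\quad s_0=\frac{4GJ}{bt_0},\quad s=s_0f,\quad
\ell=\frac mb,\quad \nu=|\ell|,\quad \kappa=\sqrt{k^2+M^2}.
\end{equation}
Thus $s_0/r\le\theta$, and $\nu\ge1$ unless $m=0$. We may assume $\kappa>0$, because $k$ will be integrated over. The Klein-Gordon equation becomes
\begin{equation}
Pu\equiv\ddot u+Au+r^{-2}Wu=0,
\label{KG}
\end{equation}
where
\begin{equation}
A=-\frac1r\partial_r\,r\,\partial_r+\frac{\nu^2}{r^2}+\kappa^2,\qquad
W=-\partial_t\,s^2\,\partial_t+i\ell\,(\partial_t\,s+s\,\partial_t).
\end{equation}
Derivatives act on everything to their right. The operator $A$ acts in $L^2(r\,\dd r)$ with Dirichlet conditions, and $B\equiv A^{1/2}$. Note that
\begin{equation}
\nu\,\|v/r\|\le\|Bv\|.
\label{hardy}
\end{equation}

We write $X\lesssim Y$ when $X$ is at most a constant times $Y$. The constant may depend on $f$, $b$, $\theta$, the exponents introduced below and an arbitrary upper bound for $\epsilon$, but on nothing else. We write $X\simeq Y$ when this holds in both directions. Also $\langle x\rangle=(1+x^2)^{1/2}$, and $\|X\|_j=(\Tr|X|^j)^{1/j}$ for an operator $X$.

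Let us first define the in and out particles. With $\rho=1-s^2/r^2$, the canonical momentum and the conserved Klein-Gordon product are
\begin{equation}
p=\rho\dot u+i\ell s\,r^{-2}u,\qquad
(u,u')=i\langle u,p'\rangle-i\langle p,u'\rangle .
\end{equation}
By (\ref{theta}) and (\ref{hardy}), the energy ${\cal E}=\langle\dot u,\rho\dot u\rangle+\|Bu\|^2$ satisfies ${\cal E}\simeq\|Bu\|^2+\|p\|^2$ and
\begin{equation}
|\dot{\cal E}|=\left|\langle\dot u,\dot\rho\,\dot u\rangle
+2\,{\rm Re}\langle\dot u,i\ell\dot s\,r^{-2}u\rangle\right|
\lesssim|\dot f|\,{\cal E}.
\label{energy}
\end{equation}
It therefore changes by at most a fixed factor over all time.

Write (\ref{KG}) as $i\partial_t\psi=H(t)\psi$, where $\psi$ has components $u$ and $p$. At each $t$ the operator $H(t)$ is self-adjoint in the energy norm, with the fixed domain $D(A)\times D(B)$. It has no spectrum in $(-\kappa,\kappa)$, because for $\omega$ in this interval the operator
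\[
-r^{-1}\partial_r\,r\,\partial_r+(\ell+s\omega)^2r^{-2}+\kappa^2-\omega^2
\]
is strictly positive.

Kato's theorem for generators with a common domain, self-adjoint in a smoothly varying norm \cite{Kato}, gives a propagator that preserves the domain. It is bounded there uniformly in time, since $H\psi$ obeys the same equation as $\psi$ up to the operator $i\dot HH^{-1}$, whose norm is integrable. Moreover $H(t)-H(\pm\infty)$ is integrable near $\pm\infty$ as an operator from the domain to the energy space. Cook's argument, applied in both directions, now shows that every finite-energy solution approaches a unique solution of each stationary problem, and that all such stationary solutions arise in this way.

We label a solution $u$ by the amplitudes $a=(a_+,a_-)$ of its future asymptote,
\begin{equation}
u^0(t)=(2B)^{-1/2}\left(e^{-iBt}a_++e^{iBt}a_-\right).
\label{out}
\end{equation}
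Then $(u,u')=\langle a,\Sigma a'\rangle$ with $\Sigma={\rm diag}(1,-1)$. On quantization $a_+$ becomes the out annihilation operator ${\bf b}_{m,k}$, and $a_-$ becomes ${\bf b}^\dagger_{-m,-k}$.

Equation (\ref{energy}) gives $\|Bu\|^2+\|p\|^2\simeq\|B^{1/2}a\|^2$ at all times. Taking dual norms with respect to the conserved product gives $\|u\|^2+\|B^{-1}p\|^2\simeq\|B^{-1/2}a\|^2$. Interpolation between the two gives $\|B^{1/2}u\|^2+\|B^{-1/2}p\|^2\simeq\|a\|^2$. Splitting $a$ into its parts with $B<1$ and $B\ge1$, we obtain
\begin{equation}
\|w\,u(t)\|\lesssim\|\Lambda^{-1}a\|,\qquad
w\equiv\min(1,B^{1/2}),\quad\Lambda\equiv(1+B)^{1/2}.
\label{basic}
\end{equation}

Let $\Pi_{in}$ and $\Pi_{out}$ project onto the solutions that have positive frequency in the past and in the future. The field is in the in-vacuum, which is the ground state of the initial stationary spacetime \cite{Kay}. In the coordinates $a$ we have $\Pi_{out}={\rm diag}(1,0)$. If the orthonormal in-modes $u_j$ have out-amplitudes $(\alpha_j,\beta_j)$, then $\Pi_{in}=\sum_ju_j(u_j,\cdot\,)$, so that
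\begin{equation}
\Delta\equiv\Pi_{out}-\Pi_{in}=
\begin{pmatrix}-n&c\\-c^\dagger&\tilde n\end{pmatrix},\qquad
n=\alpha\alpha^\dagger-1,\quad\tilde n=\beta\beta^\dagger,\quad c=\alpha\beta^\dagger .
\end{equation}
Here $n$ and $\tilde n$ are the occupation matrices of the sectors $(m,k)$ and $(-m,-k)$, and $c=\langle{\bf b}_{m,k}{\bf b}_{-m,-k}\rangle$ is the pair amplitude. From $\alpha^\dagger\alpha-\beta^\dagger\beta=1$ we get
\begin{equation}
cc^\dagger=n(1+n),\qquad c^\dagger c=\tilde n(1+\tilde n),\qquad n=-(\Delta^2)_{++}.
\label{algebra}
\end{equation}
The number and energy produced per unit length are
\begin{equation}
N=\int\frac{\dd k}{2\pi}\sum_m\Tr n,\qquad
E=\int\frac{\dd k}{2\pi}\sum_m\Tr(Bn).
\end{equation}

We now derive an exact expression for $\Delta$. Fix a smooth real function $\chi_1$ equal to $0$ below $-1/2$ and to $1$ above $1/2$. Put $\lambda=\min(1,\kappa)$ and $\chi=\chi_1(i\partial_t/\lambda)$. Because of the spectral gap, $\chi$ extracts the positive-frequency part of any solution of either stationary problem.

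Let $u,u'$ be solutions with data in the domain of $H$, so that these data are bounded and uniformly Lipschitz in $t$ in the energy norm. The convolution kernel of $\chi$ decays rapidly and has only a delta and a principal-value singularity. Hence $\chi u'$ approaches $\Pi_{in}u'$ in the past and $\Pi_{out}u'$ in the future. Also
\[
P\chi u'=r^{-2}[W,\chi]u',\qquad
\frac{\dd}{\dd t}(u,\chi u')=i\langle u,P\chi u'\rangle .
\]
Integration over time gives
\begin{equation}
(u,\Delta u')=i\iint\dd t\,\dd t'\,K(t,t')\,\langle u(t),r^{-2}u'(t')\rangle,
\label{exact}
\end{equation}
where $K$ is the kernel of $[W,\chi]$. Explicitly,
\begin{align}
K&=i\ell s_0\,(\partial_t-\partial_{t'})S_f+s_0^2\,\partial_t\partial_{t'}S_{f^2},
\label{K}\\
S_f(t,t')&=\frac1{2\pi i}\,\frac{f(t)-f(t')}{t-t'}\,\eta\big(\lambda(t-t')\big),
\qquad\eta(x)=\int\dd\omega\,\chi_1'(\omega)e^{-i\omega x}.
\end{align}
The identity extends by continuity to all finite-energy solutions.

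The kernel $K$ is smooth and localized in both times. For every derivative $\partial$ in $(t,t')$ of order at least one, and every $0<\delta<1$,
\begin{equation}
\iint\dd t\,\dd t'\,(\langle t\rangle+\langle t'\rangle)^\delta\,
\left(|\partial S_f|+|\partial S_{f^2}|\right)\lesssim\lambda^{-\delta}.
\label{kernel}
\end{equation}
To see this, put $y=t-t'$ and write the difference quotient as $Q=\int_0^1\dot f(t'+xy)\,\dd x$. At fixed $y$, the weighted $t'$ integral of $Q$ or of any derivative of $Q$ is $\lesssim\langle y\rangle^\delta$. One derivative gains a further factor $\langle y\rangle^{-1}$. If it falls on $Q$, this follows from $\partial_tQ=(\dot f(t)-Q)/y$ and $\partial_{t'}Q=(Q-\dot f(t'))/y$. If it falls on the Schwartz function $\eta$, it follows from $\lambda\langle y\rangle\le\langle\lambda y\rangle$. We are left with $\int\dd y\,\langle y\rangle^{\delta-1}\langle\lambda y\rangle^{-2}\lesssim\lambda^{-\delta}$. The same argument applies to $f^2$.

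To evaluate (\ref{exact}) we need three more estimates. They concern the radial operator, the time averages of $u$, and the difference $u-u^0$.

For the first, let $h=A^{1/4}(1+A)^{3/4}$ and $1/2\le\sigma<1$. We claim that
\begin{align}
\|r^{-1/2}B^{-1/2}\|&\lesssim(1+\nu)^{-1/2},\label{r1}\\
\|r^{-1-\sigma}h^{-1}\|&\lesssim\nu^{-1-\sigma}&&(m\ne0),\label{r2}\\
\|r^{-1}h^{-1}\|_4^4&\lesssim\nu^{-3}\langle\kappa\rangle^{-4}&&(m\ne0),\label{r3}\\
\|r^{-3/4}h^{-1}\|_4^4&\lesssim\langle\kappa\rangle^{-4}&&(m=0).\label{r4}
\end{align}
Both $B^{-1}$ and $h^{-2}$ are positive superpositions of heat operators $e^{-\tau A}$. By the maximum principle their kernels are positive, and they increase when the walls are removed or $\kappa$ is lowered.

For $m=0$, (\ref{r1}) therefore follows from the inequality $|x|^{-1}\le{\rm const}\,(-\nabla^2)^{1/2}$ in the plane \cite{Herbst}. For $m\neq0$ it follows from (\ref{hardy}) and the operator monotonicity of the square root.

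For (\ref{r2}) put $X=\|r^{-1-\sigma}v\|$. Integration by parts and H\"older's inequality give
\[
(\nu^2-\sigma^2)X^2\le{\rm Re}\langle r^{-2\sigma}v,Av\rangle
\le\|v/r\|^{1/\sigma-1}X^{2-1/\sigma}\|Av\|.
\]
With (\ref{hardy}) this yields $X\lesssim\nu^{-1-\sigma}\|Bv\|^{1-\sigma}\|Av\|^\sigma\le\nu^{-1-\sigma}\|hv\|$.

The left side of (\ref{r3}) equals $\|r^{-1}h^{-2}r^{-1}\|_2^2$, so we may remove the walls. The eigenfunctions are then $J_\nu(qr)$, with frequency $\omega=(q^2+\kappa^2)^{1/2}$ and measure $q\,\dd q$. The matrix element of $r^{-2}$ is the Weber-Schafheitlin integral \cite[\S13.42]{Watson}
\begin{equation}
I_0(q,q')=\int_0^\infty\frac{\dd r}r\,J_\nu(qr)J_\nu(q'r)
=\frac1{2\nu}\left(\frac{q_<}{q_>}\right)^\nu ,
\label{WS}
\end{equation}
where $q_<$ and $q_>$ are the smaller and larger of $q,q'$. Young's inequality in the variable $\ln q$ gives
\[
\iint\frac{q\,\dd q\,q'\dd q'}{h(\omega)^2h(\omega')^2}\,I_0^2
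\le\frac1{4\nu^3}\int\frac{q^3\,\dd q}{\omega^2(1+\omega^2)^3}
\le\frac1{16\nu^3\langle\kappa\rangle^4},
\]
which is (\ref{r3}).

For (\ref{r4}) we again remove the walls, and bound the radial sector by the whole plane. There the Fourier transform of $|x|^{-3/2}$ is a multiple of $|\vec q\,|^{-1/2}$. The Hardy-Littlewood-Sobolev inequality \cite{LL} gives
\[
\iint\frac{\dd^2q\,\dd^2q'}{h(\omega)^2\,|\vec q-\vec q\,'|\,h(\omega')^2}
\lesssim\left(\int\dd^2q\,h(\omega)^{-8/3}\right)^{3/2}\lesssim\langle\kappa\rangle^{-5}.
\]

The second estimate says that averaging a solution in time makes it regular in space. Write $u[g]=\int\dd t\,g(t)u(t)$ and $|g|_n=\sum_{j\le n}\int\dd t\,|g^{(j)}|$. Then
\begin{equation}
\|h\,u[g]\|\lesssim|g|_3\,\|\Lambda^{-1}a\|,
\label{smooth}
\end{equation}
and the same holds for $u^0$. The proof starts from Eq.~(\ref{KG}) integrated against $g$:
\begin{equation}
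A\,u[g]=-u[\ddot g]+\frac{s_0^2}{r^2}\,u[\partial_t(f^2\dot g)]
+\frac{i\ell}r\,\frac{s_0}r\,u[\partial_t(fg)+f\dot g].
\label{weak}
\end{equation}
Let $\Theta$ project onto $B\ge1$. The part $(1-\Theta)u[g]$ already obeys (\ref{smooth}), by (\ref{basic}). For the other part we use
\[
\|(s_0/r)\,v\|\lesssim\|wv\|.
\]
This follows from $s_0/r\le1$ for $\Theta v$, and from $s_0/r\le(s_0/r)^{1/2}$ and (\ref{r1}) for $(1-\Theta)v$. Apply $\Theta B^{-1}$ to (\ref{weak}). Since $\|B^{-1}\ell/r\|\le1$, we get $\|Bu[g]\|\lesssim|g|_2\|\Lambda^{-1}a\|$. Now apply $\Theta$ to (\ref{weak}), and estimate the last term by (\ref{hardy}) and the bound just obtained. This gives $\|\Theta Au[g]\|\lesssim|g|_3\|\Lambda^{-1}a\|$ and proves (\ref{smooth}).

The third estimate compares $u$ with its asymptote. For $m\ne0$, the difference $d=u-u^0$ satisfies
\begin{equation}
\|h\,d[g]\|\lesssim(s_0/\nu)^\sigma\,|\langle t\rangle g|_5\,\|\Lambda^{-1}a\|.
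\label{diff}
\end{equation}
The small factor comes from the bounds
\begin{equation}
\nu s_0\|r^{-2}h^{-1}\|\lesssim(s_0/\nu)^\sigma,\qquad
\nu s_0\|h^{-1}r^{-2}w^{-1}\|\lesssim(s_0/\nu)^\sigma .
\label{small}
\end{equation}
The first follows from $s_0/r\le(s_0/r)^\sigma$ and (\ref{r2}). For the second write $w^{-1}=\Theta+B^{-1/2}(1-\Theta)$, and use also $\|h^{-1}r^{-3/2}\|\,\|r^{-1/2}B^{-1/2}\|\lesssim\nu^{-2}$.

To prove (\ref{diff}), define
\[
\Phi(t)=\int_{-\infty}^t\dd t'\,\frac{\sin B(t-t')}B\,g(t')
=\int_{-\infty}^t\dd t'\,\frac{1-\cos B(t-t')}{B^2}\,\dot g(t'),
\]
so that $\ddot\Phi+A\Phi=g$. We have $\ddot d+Ad=-r^{-2}Wu$. Since $\Phi$ vanishes in the far past, while $d$, $\dot d$ and $s$ vanish in the far future, integration by parts gives
\[
d[g]=-\int\dd t\,(W^T\Phi)(t)\,r^{-2}u(t),
\]
where $W^T$ is $W$ with $\ell$ replaced by $-\ell$. The two forms of $\Phi$ show that, as functions of $B$,
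\[
|w\,W^T\Phi(t)|\lesssim\nu s_0\,h^{-1}\left(|f(t)|+|\dot f(t)|\right)
\sum_{j\le3}\int_{-\infty}^t\dd t'\,|g^{(j)}(t')| .
\]
Now $\int_{t'}^\infty(|f|+|\dot f|)\,\dd t\lesssim\langle t'\rangle$. Hence (\ref{basic}) and (\ref{small}) imply
\[
\|w\,d[g]\|\lesssim(s_0/\nu)^\sigma\,|\langle t\rangle g|_3\,\|\Lambda^{-1}a\|,
\]
which proves (\ref{diff}) for $(1-\Theta)d[g]$. Finally, $A\,d[g]$ equals $-d[\ddot g]$ plus the last two terms of (\ref{weak}). We have just bounded $\Theta\,d[\ddot g]$, and the other two terms are bounded by (\ref{small}) and (\ref{smooth}). This completes the proof of (\ref{diff}).

We can now return to the exact identity. Let $\Gamma$ be the decaying Green function of $(1-\partial_t^2)^3$, for which $|\langle t\rangle\Gamma|_5<\infty$. Define operators $T(\tau)$ and $T_0(\tau)$ by
\[
T(\tau)\Lambda^{-1}a=u[\Gamma(\cdot-\tau)],\qquad
T_0(\tau)\Lambda^{-1}a=u^0[\Gamma(\cdot-\tau)].
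\]
By (\ref{smooth}), $hT$ and $hT_0$ are uniformly bounded. Put $\gamma=\sigma^2$. Then (\ref{diff}) and the inequality $\min(1,x)\le x^\sigma$ give
\begin{equation}
\|h\,(T(\tau)-T_0(\tau))\|\lesssim\langle\tau\rangle^\sigma(s_0/\nu)^\gamma .
\label{TT}
\end{equation}
In terms of $T$, Eq.~(\ref{exact}) reads
\begin{equation}
\Sigma\Lambda\Delta\Lambda=i\iint\dd\tau\,\dd\tau'
\left[(1-\partial_\tau^2)^3(1-\partial_{\tau'}^2)^3K\right]T(\tau)^\dagger r^{-2}\,T(\tau').
\label{exactT}
\end{equation}

Define $\Delta_1$ by the same formula, with $T_0$ in place of $T$ and with only the first term of (\ref{K}). This is the Born approximation on the static cone. Apply $\|X^\dagger Y\|_2\le\|X\|_4\|Y\|_4$ under the integral, and use (\ref{kernel}), (\ref{r3}) and (\ref{TT}). For $m\ne0$ we find
\begin{align}
\|\Lambda\Delta\Lambda\|_2+\|\Lambda\Delta_1\Lambda\|_2
&\lesssim s_0\,\nu^{-1/2}\lambda^{-\delta}\langle\kappa\rangle^{-2},\label{b1}\\
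\|\Lambda(\Delta-\Delta_1)\Lambda\|_2
&\lesssim s_0\,\nu^{-1/2}(s_0/\nu)^\gamma\lambda^{-\sigma}\langle\kappa\rangle^{-2}.\label{b2}
\end{align}
The second term of (\ref{K}) is covered by (\ref{b2}), because it carries an extra factor $s_0/\nu$. For $m=0$ we have $\Delta_1=0$, and $(s_0/r)^2\le(s_0/r)^{3/2}$ together with (\ref{r4}) gives
\begin{equation}
\|\Lambda\Delta\Lambda\|_2\lesssim s_0^{3/2}\lambda^{-\delta}\langle\kappa\rangle^{-2}.
\label{b3}
\end{equation}

Let $n_1=-(\Delta_1^2)_{++}$. By (\ref{algebra}), $\|\Lambda(n-n_1)\Lambda\|_1$ is bounded by the product of (\ref{b1}) and (\ref{b2}) when $m\ne0$, and by the square of (\ref{b3}) when $m=0$. The sum $\sum_{m\neq0}\nu^{-1-\gamma}$ converges. If $\delta<1-\sigma$, the $k$ integral converges too, uniformly in $M\ge0$. Therefore
\begin{equation}
\int\frac{\dd k}{2\pi}\sum_m\|\Lambda(n-n_1)\Lambda\|_1\lesssim s_0^{2+\gamma},
\label{born}
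\end{equation}
where $\gamma$ can be taken arbitrarily close to $1$. The Born approximation is thus controlled by $GJ/t_0$, even when the field at the wall is strong.

It remains to calculate $\Delta_1$. Let
\begin{equation}
F(x)=\int_{-\infty}^\infty\dd y\,f'(y)\,e^{ixy}.
\end{equation}
For frequencies of either sign,
\[
\iint\dd t\,\dd t'\,e^{i\omega t-i\omega't'}(\partial_t-\partial_{t'})S_f
=(\omega+\omega')\,F(\omega-\omega')\,
\frac{\chi_1(\omega'/\lambda)-\chi_1(\omega/\lambda)}{\omega-\omega'} .
\]
The diagonal blocks of $\Delta_1$ therefore vanish, and $n_1=c_1c_1^\dagger$, where $c_1$ is its upper right block.

Take $R=\infty$. By Weber's integral theorem \cite{Titchmarsh}, the functions
\[
Z_q(r)=J_\nu(qr)-J_\nu(q\epsilon)\,\frac{H^{(1)}_\nu(qr)}{H^{(1)}_\nu(q\epsilon)}
\]
diagonalize $A$, with measure $q\,\dd q$. Inserting (\ref{out}), we obtain
\begin{equation}
c_1(q,q')=\frac{\ell s_0}{2\sqrt{\omega\omega'}}\,\frac{\omega-\omega'}{\omega+\omega'}\,
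F(\omega+\omega')\,I(q,q'),\qquad
I=\int_\epsilon^\infty\frac{\dd r}r\,Z_q^*Z_{q'} .
\label{c1}
\end{equation}
Replacing $I$ by the integral (\ref{WS}) gives an elementary pair amplitude,
\begin{equation}
c_0(q,q')=\frac{s_0\,{\rm sgn}\,m}{4\sqrt{\omega\omega'}}\,
\frac{\omega-\omega'}{\omega+\omega'}\,F(\omega+\omega')
\left(\frac{q_<}{q_>}\right)^{|m|/b}.
\label{c0}
\end{equation}

To bound the error of this replacement, extend $Z_q$ by zero to $r<\epsilon$. For $\nu>1/2$ the function $x|H^{(1)}_\nu(x)|^2$ is decreasing \cite[\S13.74]{Watson}, so
\[
\int_0^\infty\frac{\dd r}r\,|Z_q(r)-J_\nu(qr)|^2
\le J_\nu(q\epsilon)^2+\int_0^{q\epsilon}\frac{\dd x}x\,J_\nu(x)^2
\lesssim\frac{\epsilon^2\langle q\rangle^4}{\nu^4}.
\]
In the last step we used $|J_\nu(x)|\lesssim x(1+x)/\nu^2$ for $\nu\ge1$. This follows from the bound $|J_\mu|\le1$ for $\mu\ge0$ and the recurrence $2\nu J_\nu=x(J_{\nu-1}+J_{\nu+1})$, applied once if $\nu<2$ and twice otherwise. Since $I_0(q,q)=1/2\nu$, the Schwarz inequality gives
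\[
\nu\,|I-I_0|\lesssim\epsilon\,\nu^{-3/2}\langle\omega+\omega'\rangle^4 .
\]
Now $F$ decays rapidly, $\omega+\omega'\ge2|k|$ and $q\,\dd q=\omega\,\dd\omega$. It follows that
\begin{equation}
\int\dd k\sum_m\|\Lambda(c_1-c_0)\Lambda\|_2^2\lesssim s_0^2\epsilon^2,\qquad
\int\dd k\sum_m\|\Lambda c_0\Lambda\|_2^2\lesssim s_0^2 .
\label{core}
\end{equation}
For the second bound we summed the geometric series in $m$. With $x=q_</q_>$,
\[
\sum_{m\ne0}x^{2|m|/b}=\frac2{x^{-2/b}-1}\le\frac2{1-x^2},
\]
and the pole at $x=1$ is cancelled because $|\omega-\omega'|/(\omega+\omega')\le1-x^2$.

By (\ref{core}) and the Schwarz inequality, replacing $n_1$ by $c_0c_0^\dagger$ in (\ref{born}) adds an error $\lesssim s_0^2\epsilon$. Since $s_0\le\epsilon$, the total error is $\lesssim s_0^2\epsilon^\gamma$. Restoring $t_0$, we arrive at the main result.

\medskip
{\it Assume (\ref{theta}), and let $R=\infty$, $M\ge0$ and $0<\gamma<1$. For every measurable function $V$ with $|V(\omega)|\le1+\omega t_0$,}
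\begin{align}
\int\frac{\dd k}{2\pi}\sum_m\Tr[V(B)\,n]
&=\frac{G^2J^2}{\pi b^2}\int_{-\infty}^\infty\!\dd k\int_\kappa^\infty\!\dd\omega\int_\kappa^\infty\!\dd\omega'\,
V(\omega)\left(\frac{\omega-\omega'}{\omega+\omega'}\right)^2
\frac{|F((\omega+\omega')t_0)|^2}{(q_>/q_<)^{2/b}-1}\nonumber\\
&\quad+O\!\left(\frac{G^2J^2}{t_0^3}\Big(\frac{R_0}{t_0}\Big)^\gamma\right).
\label{main}
\end{align}
{\it The constant in the error depends only on $f$, $b$, $\theta$, $\gamma$ and an arbitrary upper bound for $R_0/t_0$. In particular, $N$ and $E$ are finite for every $t_0>0$.}
\medskip

The leading term does not depend on the radius of the string, and no outer wall is needed to make it finite.

Finiteness also holds inside the cylinder of Refs.~\cite{DDS1,DDS2}. For finite $R$ we have $A\le A+\nu^2/R^2\le2A$. Hence $\langle\kappa\rangle^2$ may be replaced by $1+\kappa^2+\nu^2/R^2$ in (\ref{r3}) and (\ref{b1}), and the square of (\ref{b1}) becomes summable in $m$. So $N$ and $E$ are finite, and $N=O(t_0^{-3})$ as $t_0\to\infty$. If $M>0$ and $z$ is periodic, the same bounds can be summed over $k$. The total number is then finite, which is Shale's condition \cite{Shale} for the in and out Fock representations to be unitarily equivalent.

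For a massless field the integral in (\ref{main}) factorizes. Fix the energy $\Omega=\omega+\omega'$ of the pair, and put $x=(q+q')/\Omega$ and $y=|q-q'|/\Omega$. Then $|\omega-\omega'|/\Omega=xy$, and at fixed $q,q'$
\[
\int\dd k\,\frac{\delta(\Omega-\omega-\omega')}{\omega\omega'}
=\frac4{\Omega^2\sqrt{(1-x^2)(1-y^2)}}\qquad(x<1).
\]
The integrations other than that over $\Omega$ therefore give $\Omega^2C(b)$, where
\begin{equation}
C(b)=\int_0^1\dd x\int_0^x\dd y\,\frac{x^2y^2(x^2-y^2)}{\sqrt{(1-x^2)(1-y^2)}}
\left[\left(\frac{x+y}{x-y}\right)^{2/b}-1\right]^{-1}.
\label{Cb}
\end{equation}
For the number we use Parseval's identity. For the energy, symmetry allows us to replace $\omega$ by $\Omega/2$. With relative errors $O((R_0/t_0)^\gamma)$, the result is
\begin{equation}
N=\frac{C(b)\,G^2}{b^2}\int_{-\infty}^\infty\ddot{\cal J}(t)^2\,\dd t,\qquad
E=\frac{C(b)\,G^2J^2}{2\pi b^2}\int_0^\infty\Omega^3|F(\Omega t_0)|^2\,\dd\Omega .
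\label{larmor}
\end{equation}

For a grand unified string $b$ is very close to $1$. At $b=1$ the integrand of (\ref{Cb}) is
\[
\frac{(x^5y-xy^5)-2(x^4y^2-x^2y^4)}{4\sqrt{(1-x^2)(1-y^2)}} .
\]
Writing $x$ and $y$ as sines, one finds that the two parentheses in the numerator contribute $1/5$ and $1/12$. Hence
\begin{equation}
C(1)=\frac14\left(\frac15-\frac16\right)=\frac1{120}.
\end{equation}

This value can be checked by a formal first-order calculation with plane waves in Minkowski space. The coupling $\zeta r^{-2}\partial_t\phi\,\partial_\varphi\phi$ creates pairs of energy $\Omega$ and total transverse momentum $\vec Q$. The squared amplitude, averaged over directions in the rest frame of the pair, is $(2\pi)^2|\hat\zeta(\Omega)|^2(\Omega^2-Q^2)/60$. Integrating it over $Q<\Omega$ with the measure $\dd\Omega\,\dd^2Q/[8\pi(2\pi)^3]$ gives $N=\int\ddot\zeta^2\,\dd t/1920$. This agrees with (\ref{larmor}), since $\zeta=4G{\cal J}$.

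For the profile of Ref.~\cite{DDS1} we have $F(x)=-(\pi x/2)/\sinh(\pi x/2)$, so the leading spectrum is cut off exponentially above $\Omega\sim1/t_0$. Equation (\ref{larmor}) becomes
\begin{equation}
N=\frac{4\,C(b)}{15\,b^2}\,\frac{G^2J^2}{t_0^3},\qquad
E=\frac{60\,\zeta_R(5)\,C(b)}{\pi^5b^2}\,\frac{G^2J^2}{t_0^4},
\label{tanh}
\end{equation}
where $\zeta_R$ is the Riemann zeta function. For $b=1$ these are $G^2J^2/(450\,t_0^3)$ and $\zeta_R(5)G^2J^2/(2\pi^5t_0^4)$. At leading order the mean energy of a particle is $225\,\zeta_R(5)/(\pi^5t_0)$, whatever the deficit angle.

Two questions raised in Refs.~\cite{DDS1,DDS2} can now be addressed. The first is whether the emission removes the spin. Since $cc^\dagger$ and $c^\dagger c$ have the same nonzero eigenvalues, (\ref{algebra}) gives $\Tr n=\Tr\tilde n$ exactly. Equal numbers of particles are produced with $m$ and with $-m$, as axial symmetry requires. The loss of spin must therefore have some other cause.

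The second is whether the emitted energy can be found by comparing the vacuum stress tensors of the two stationary spacetimes. It cannot be found from these alone. Such a comparison is independent of $t_0$, whereas $E\to0$ as $t_0\to\infty$ at fixed $J$.

In summary, the Bogoliubov transformation for the metric (\ref{metric}) obeys the exact identity (\ref{exact}). It produces a finite number of particles and a finite energy per unit length, with or without an outer wall. When the spin changes slowly compared with the light-crossing time of the string, the spectrum is (\ref{main}) and the massless totals are (\ref{larmor}).

Several problems remain. We have treated the metric as given, without back reaction. For $t_0\ll R_0$ we have proved finiteness but no asymptotic formula. For $Mt_0\gg1$ the error bound in (\ref{main}) can exceed the leading term, and we do not claim that the exponent $\gamma$ is optimal. Finally, our constants are not uniform as $\theta\to1$. It would be interesting to know whether the production stays bounded when the wall approaches the region of closed timelike curves.

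\section{Acknowledgement}

The model studied here, including the inner Dirichlet wall, is due to De Lorenci, De Paola and Svaiter \cite{DDS1}. They also suggested in Ref.~\cite{DDS2} that a finite duration should cut off the spectrum.

\end{document}
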